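\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\FrSpan}{\mathrm{Span}^{\mathrm{fr}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Cinfty}{\mathrm{Cat}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
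\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Spans of arbitrary spaces, semiadditivity and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spans of finite sets form the algebraic theory of $E_\infty$-monoids; equivalently, they form the free semiadditive quasicategory on one object. This has been extended to $\pi$-finite spaces and to parametrised category theory, always by induction on a truncation level. We remove the truncation hypothesis.

We show that spans of arbitrary spaces form the free quasicategory in which limits and colimits indexed by spaces commute. The same holds for countable spaces, but it fails for spaces whose homotopy groups are finite of bounded order.

The explanation is a $K$-theory space $G$, attached to any class of spaces closed under finite limits and extensions. The free object is always a quasicategory of spans framed in $G$, and it agrees with ordinary spans exactly when $G$ is contractible. The monoids in a semiadditive quasicategory are the homotopy fixed points of an action of $G$. We prove the universal property and the fixed point formula in the parametrised setting.
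\end{abstract}

\tableofcontents

\section{An introduction to spans and semiadditivity}

This section explains the problem, describes earlier work on it, and states our results. We use the language of \cite{HTT} and \cite{HA}. Large quasicategories are handled by enlarging the universe.

\subsection{Sums indexed by spaces}

A span of finite sets $A\leftarrow Z\rightarrow B$ describes an operation on commutative monoids: one copies along the left leg and adds along the right. Cranch \cite[Theorem 5.4]{Cranch} proved that this accounts for the whole homotopy coherent structure. For any quasicategory $\cC$ with finite products, the product-preserving functors from spans of finite sets to $\cC$ are the $E_\infty$-monoids in $\cC$. An equivalent statement is that spans of finite sets form the free semiadditive quasicategory on one object.

It is natural to add up families indexed by other spaces.

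\begin{defn}
An \emph{arity class} is a full subcategory $\cK$ of spaces which contains the point, is closed under pullbacks, and contains the total space of any fibration whose base and fibres lie in $\cK$.

A quasicategory $\cC$ is \emph{$\cK$-semiadditive} if it has limits and colimits indexed by the spaces in $\cK$, and each functor $\colim:\Fun(A,\cC)\rightarrow\cC$, for $A\in\cK$, preserves these limits.
\end{defn}

For finite sets this is semiadditivity, and for $m$-finite spaces it is the $m$-semiadditivity of Hopkins and Lurie \cite{HL}; see \cite{CLL}. There are important examples with no finiteness at all. For instance, in the quasicategory of presentable quasicategories and left adjoints, limits and colimits over any small space agree (see \cite{BenMoshe}).

We write $\Fun^\cK$ for functors preserving $\cK$-indexed limits. The quasicategory of \emph{$\cK$-monoids} in $\cC$ is
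$$\Mon_\cK(\cC)=\Fun^\cK(\Span(\cK),\cC).$$
A $\cK$-semiadditive quasicategory $\cE$ is \emph{free} on an object if evaluation there is an equivalence $\Fun^\cK(\cE,\cC)\rightarrow\cC$ for every $\cK$-semiadditive $\cC$. We shall see that it makes no difference to use colimit-preserving functors instead.

\subsection{Comparison with other work}

Harpaz \cite{Harpaz} proved that $\Span(\cK)$ is free on the point when $\cK$ consists of the $m$-finite spaces. Cnossen, Lenz and Linskens \cite[Theorem A]{CLL} extended this to categories parametrised over a topos, and to classes of locally truncated maps. Recent work of Carmeli, Kapon and Nissan \cite{CKN} goes further in other directions, again for truncated maps.

The hypothesis enters at the start of these arguments. The norm map comparing colimits and limits over $A$ is built from the norm map for the diagonal of $A$. If $A$ is not truncated, this recursion never stops.

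Two papers on six-functor formalisms show what to expect instead. Dauser and Kuijper \cite{DK} found that their uniqueness theorem fails without truncation, and proposed the $K$-theory of retractive objects as a measure of the failure. Fisher \cite[Theorem A]{Fisher} proved that two functors related by an exchange law differ by twists which are coherently parametrised by this $K$-theory. The individual twists are the dualising functors studied by Cnossen \cite{Cnossen}. So the relevance of $K$-theory, and in substance the existence of the action in Theorem \ref{general}(b) below, are due to these authors. Our contribution is to identify the free semiadditive quasicategory and the quasicategory of monoids.

\subsection{Results}

The largest arity classes behave just as finite sets do.

\begin{thm}
\label{all-spaces}
Let $\cK$ consist of all small spaces, or of the $\kappa$-small spaces for an uncountable regular cardinal $\kappa$. Then $\Span(\cK)$ is the free $\cK$-semiadditive quasicategory on the point.
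\end{thm}

Thus, once limits and colimits over these spaces commute, every object has a unique coherent system of sums indexed by all of them.

For a general arity class there is a correction. Let $G$ be the $K$-theory space of the pointed objects of $\cK$, formed using fibre sequences. A map $g:Z\rightarrow B$ in $\cK$ gives a map $T_g:Z\rightarrow G$, sending $z$ to the fibre of $g$ through $z$, pointed at $z$. We shall construct a quasicategory $\FrSpan(\cK)$ of \emph{framed spans}. Its objects are pairs $(A,\xi)$ with $A\in\cK$ and $\xi:A\rightarrow G$. A morphism $(A,\xi)\rightarrow(B,\zeta)$ is a span with a homotopy:
$$A\stackrel{f}{\longleftarrow}Z\stackrel{g}{\longrightarrow}B,\qquad f^*\xi\simeq g^*\zeta+T_g.$$
The name and the form of the definition come from the framed correspondences of \cite{EHKSY}.

\begin{thm}
\label{general}
Let $\cK$ be any arity class.
\begin{enumerate}[(a)]
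\item $\FrSpan(\cK)$ is the free $\cK$-semiadditive quasicategory on $(*,0)$.
\item The group $G$ acts on every $\cK$-semiadditive quasicategory $\cC$, with a pointed space $(A,a)$ acting by $\lim_A\circ\,a_!$, where $a_!$ is left Kan extension along the basepoint. There is an equivalence
$$\Mon_\cK(\cC)\simeq\cC^{hG}$$
over $\cC$.
\item $\Span(\cK)$ is $\cK$-semiadditive, and it is free on the point if and only if $G$ is contractible.
\end{enumerate}
\end{thm}

If the spaces in $\cK$ are truncated then $G$ is contractible, which recovers the theorems of Cranch and Harpaz. In the situation of Theorem \ref{all-spaces} it is contractible by an Eilenberg swindle. Proposition \ref{bounded} gives a class between the $\pi$-finite spaces and the countable spaces for which it is not.

We deduce all this from Theorem \ref{parametrised}, which works over an arbitrary base and removes the truncation hypothesis from the parametrised theorem of \cite{CLL}.

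The idea of the proof is as follows. A monoid has an addition map $\lim_AX\rightarrow X$ for each $A$. In a semiadditive quasicategory this limit is a colimit, over the points $a\in A$, of twisted copies of $X$. So an addition map amounts to a map from a twisted copy of $X$ to $X$ for each \emph{pointed} space $(A,a)$. Associativity makes these maps multiplicative in fibre sequences, which is to say that they form a fixed point for $G$. The work lies in making this coherent.

\section{Preliminaries on parametrised quasicategories}

In this section we set up the parametrised language, study the dualising functors, and recall a description of functors out of span categories.

\subsection{Limits, colimits and exchange}

Fix a small quasicategory $\cA$ and a wide subcategory $\cQ$. We assume that pullbacks of maps in $\cQ$ along arbitrary maps exist and lie in $\cQ$, and that diagonals of maps in $\cQ$ lie in $\cQ$. Write $\cQ_{/T}$ for the full subcategory of $\cA_{/T}$ on the maps in $\cQ$. It has finite limits, and all its morphisms lie in $\cQ$.

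An \emph{$\cA$-category} is a functor $\bD:\cA^\op\rightarrow\Cinfty$. We write $f^*$ for its restriction functors and $\Gamma(\bD)$ for its limit. A \emph{functor} of $\cA$-categories is a natural transformation.

We say that $\bD$ has \emph{$\cQ$-limits} if $q^*$ has a right adjoint $q_*$ for each $q\in\cQ$, and these satisfy base change along all maps of $\cA$. A functor is \emph{continuous} if it commutes with the $q_*$; such functors form a quasicategory $\Fun^\cQ(\cE,\bD)$. Dually, we have \emph{$\cQ$-colimits} $q_!$ and \emph{cocontinuous} functors.

Suppose that $\bD$ has both. A pullback square in $\cQ$
\begin{equation}
\label{square}
\vcenter{\xymatrix{A'\ar[r]^a\ar[d]_{g'}&A\ar[d]^g\\B'\ar[r]_b&B}}
\end{equation}
gives an \emph{exchange map} $b_!g'_*\rightarrow g_*a_!$, adjoint to $g'_*\rightarrow g'_*a^*a_!\simeq b^*g_*a_!$.

\begin{defn}
An $\cA$-category is \emph{$\cQ$-semiadditive} if it has $\cQ$-limits and $\cQ$-colimits, and all its exchange maps are equivalences.
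\end{defn}

This condition is self-dual. When the maps in $\cQ$ are truncated, it is shown in \cite{CLL} to agree with the definition by norm maps.

To allow for sheaf conditions, we also fix a left exact localisation $L$ of the presheaf quasicategory $\PSh(\cA)$; the identity is allowed. An $\cA$-category is \emph{local} if its limit-preserving extension to $\PSh(\cA)^\op$ inverts the $L$-equivalences.

\begin{example}
\label{unparametrised}
For an arity class $\cK$, take $\cA=\cQ=\cK$ and $(LF)(T)=\Map(T,F(*))$. This is evaluation at the point followed by its fully faithful right adjoint, so it is a left exact localisation.

The local $\cA$-categories are those of the form $T\mapsto\Fun(T,\cC)$. They are right Kan extended from the point, so a functor from $\cE$ to one of them is just a functor $\cE(*)\rightarrow\cC$. Kan extensions along maps of spaces are computed fibrewise. Hence, for local $\cA$-categories, continuity and semiadditivity have the meanings given in the introduction.
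\end{example}

\subsection{Dualising functors}

Let $\bD$ be $\cQ$-semiadditive. A \emph{retractive object} over $T$ is a pointed object $T\stackrel{e}{\rightarrow}E\stackrel{p}{\rightarrow}T$ of $\cQ_{/T}$. It has a \emph{dualising functor}
$$\Theta_E=p_*e_!:\bD(T)\longrightarrow\bD(T).$$
For $g:A\rightarrow B$ in $\cQ$, we write $T_g$ for the retractive object $A\stackrel{\Delta}{\longrightarrow}A\times_BA\stackrel{\pr_2}{\longrightarrow}A$. The counit of $\Delta_!\dashv\Delta^*$ gives a map
$$\nu_g:\Theta_{T_g}=\pr_{2*}\Delta_!\Delta^*\pr_1^*\longrightarrow\pr_{2*}\pr_1^*\simeq g^*g_*.$$
The following facts are known (compare \cite{Cnossen, Fisher}).

\begin{prop}
\label{dualising}
\begin{enumerate}[(a)]
\item A fibre sequence $F\rightarrow E\rightarrow B$ of retractive objects gives an equivalence $\Theta_B\Theta_F\simeq\Theta_E$.
\item Each $\Theta_E$ is an equivalence.
\item The map $g_!\Theta_{T_g}\rightarrow g_*$ adjoint to $\nu_g$ is an equivalence.
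\end{enumerate}
\end{prop}
\begin{proof}
Write $\iota:F\rightarrow E$ and $q:E\rightarrow B$. Exchange gives $e_{B!}p_{F*}\simeq q_*\iota_!$. Composing with $p_{B*}$ and $e_{F!}$ proves (a).

The fibre sequence $\Omega E\rightarrow T\rightarrow E$ now gives $\Theta_E\Theta_{\Omega E}\simeq\id$. Likewise $\Theta_{\Omega E}\Theta_{\Omega^2E}\simeq\id$. So $\Theta_{\Omega E}$ has both a left and a right inverse, and (b) follows.

The map in (c) is the exchange map $g_!\pr_{2*}\rightarrow g_*\pr_{1!}$, precomposed with $\Delta_!$.
\end{proof}

This shows that there is only one sensible notion of morphism.

\begin{prop}
A functor $F$ between $\cQ$-semiadditive $\cA$-categories is continuous if and only if it is cocontinuous.
\end{prop}
\begin{proof}
By duality we may suppose that $F$ is continuous. There are comparison maps $c_E:p_*e_!F\rightarrow p_*Fe_!\simeq Fp_*e_!$, which are compatible with exchange by the naturality of mates. Thus the composite
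$$\Theta_E\Theta_{\Omega E}F\longrightarrow\Theta_EF\Theta_{\Omega E}\longrightarrow F\Theta_E\Theta_{\Omega E}$$
is an equivalence. So $c_E$ has a section and $c_{\Omega E}$ has a retraction. This holds for all $E$, so $c_{\Omega E}$ also has a section. It is therefore an equivalence, and hence so is $c_E$.

Finally, Proposition \ref{dualising}(c) identifies the composite
$$g_!\Theta_{T_g}F\longrightarrow g_!F\Theta_{T_g}\longrightarrow Fg_!\Theta_{T_g}$$
with the equivalence $g_*F\simeq Fg_*$. The first map is an equivalence and $\Theta_{T_g}$ is invertible, so $g_!F\rightarrow Fg_!$ is an equivalence.
\end{proof}

\subsection{Spans in double categories}

Let $M$ be a simplicial object in $\Cinfty$. We call the morphisms of $M_0$ \emph{horizontal}, the objects of $M_1$ \emph{vertical morphisms}, and the morphisms of $M_1$ \emph{squares}. Define
$$\Span(M)=\int^{[m]\in\Delta}[m]\times M_m^\op.$$
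This construction preserves colimits in $M$. We need the following description of it, which combines the span-squares adjunction of Raptis and Steimle \cite{RS} (extending a theorem of Liu and Zheng \cite{LZ}) with a theorem of Juran \cite{Juran}.

\begin{thm}
\label{span-squares}
Suppose that $M$ satisfies the Segal condition, that the simplicial space of cores $M_\bullet^\simeq$ is complete, and that the last vertex map $M_1\rightarrow M_0$ is a right fibration. Then the nerve of $\Span(M)$ is the simplicial space of triangular span diagrams in $M$.

In particular, $\Span(M)$ has the same objects as $M_0$, and a morphism from $x$ to $y$ consists of a horizontal morphism $z\rightarrow x$ and a vertical morphism from $z$ to $y$. Spans are composed by completing the middle corner to its unique square.
\end{thm}

For example, suppose that $\cC$ has pullbacks. Let $\Fun^{\mathrm{cart}}([m],\cC)$ consist of the functors $[m]\rightarrow\cC$ and the cartesian natural transformations, that is, those whose naturality squares are pullbacks. Taking these for $M_m$ gives the usual quasicategory $\Span(\cC)$.

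\section{Decorated span categories}

In this section we associate a span category to every presheaf on a quasicategory of flags. A pointed version of flags gives the $S_\bullet$-construction, and we use it to define framed spans.

\subsection{Flags}

A \emph{flag} is a chain $\sigma=(A_0\rightarrow\cdots\rightarrow A_n)$ of maps in $\cQ$. A morphism from $(B_0\rightarrow\cdots\rightarrow B_m)$ to $\sigma$ consists of a map $\phi:[m]\rightarrow[n]$ and a cartesian transformation $B\rightarrow A\circ\phi$ in $\cA$. These form a quasicategory $\Fl$, which is a version of Barwick's category of forests \cite{BarwickOp}. We identify objects of $\Fl$ with the presheaves they represent.

Let $P$ be a presheaf of spaces on $\Fl$. For $T\in\cA$, let $M(P,T)_m$ be the right fibration over $\Fun^{\mathrm{cart}}([m],\cQ_{/T})$ classified by the restriction of $P$. Its objects are the flags over $T$ decorated by a point of $P$. Reindexing and base change give morphisms of flags, along which decorations can be restricted. So $M(P,T)_m$ is contravariantly functorial in $[m]$ and $T$, and we get an $\cA$-category
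$$\Span(P):T\longmapsto\Span(M(P,T)).$$
The terminal presheaf gives $T\mapsto\Span(\cQ_{/T})$, which we denote by $\Span(\cQ)$.

Passing from a presheaf to the total category of its right fibration preserves colimits, by the coend formula of \cite{GHN}. Hence $P\mapsto\Span(P)$ preserves colimits. Note also that $M(P,T)_1\rightarrow M(P,T)_0$ is always a right fibration, since it is a map of right fibrations over $\cQ_{/T}$.

We now describe the representable case. For a flag $A$ of length zero, $M(A,T)$ is constant. So $\Span(A)(T)$ is the opposite of the quasicategory of diagrams
$$T\stackrel{q}{\longleftarrow}U\stackrel{f}{\longrightarrow}A,\qquad q\in\cQ.$$
This $\cA$-category has $\cQ$-limits, given by composing with the left leg, and it is the free $\cQ$-completion of $A$ (see \cite[Section 7.1]{MW}). That is, if $\bD$ has $\cQ$-limits, then evaluation at $(A=A=A)$ is an equivalence
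\begin{equation}
\label{free-completion}
\Fun^\cQ(\Span(A),\bD)\simeq\bD(A).
\end{equation}
Its inverse is right Kan extension, which sends $X$ to the functor $(q,f)\mapsto q_*f^*X$.

For a general flag $\sigma$, a morphism $B\rightarrow\sigma$ is determined by $\phi$ and the map $B_m\rightarrow A_{\phi(m)}$. Hence the cores of $M(\sigma,T)$ form a right fibration over $[n]$, and Theorem \ref{span-squares} applies. It shows that $\Span(\sigma)(T)$ has objects $(i,T\leftarrow U\rightarrow A_i)$. For $i\leq j$, a morphism $(i,U)\rightarrow(j,V)$ is a map $V\times_{A_j}A_i\rightarrow U$ over $T$ and $A_i$. We have proved:

\begin{prop}
\label{representable}
Naturally in $T$, the quasicategory $\Span(\sigma)(T)$ is the cartesian fibration over $[n]$ with fibres $\Span(A_i)(T)$, whose transport functors are given by pulling back along the maps $A_{i-1}\rightarrow A_i$.\qed
\end{prop}

\subsection{Pointed flags and $K$-theory}

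A \emph{pointed flag} is a flag together with a map $T\rightarrow A_0$ such that the composite $T\rightarrow A_n$ is an equivalence. A morphism of pointed flags is a morphism of flags together with a compatible map $T'\rightarrow T$. We get a quasicategory $\Fl_*$ and a forgetful functor $u:\Fl_*\rightarrow\Fl$.

The projection $\Fl_*\rightarrow\Delta\times\cA$ is a right fibration. Indeed, the restriction of a pointed flag along $\phi:[m]\rightarrow[n]$ and $T'\rightarrow T$ is forced to have terms $T'\times_{A_{\phi(m)}}A_{\phi(i)}$. We write $S_n(T)$ for the fibre over $([n],T)$.

A pointed flag determines retractive objects $E_{ij}=T\times_{A_j}A_i$ for $i\leq j$. They satisfy $E_{ii}=T$, and they fit into fibre sequences $E_{ij}\rightarrow E_{ik}\rightarrow E_{jk}$. So $S_\bullet(T)$ is Waldhausen's construction for the retractive objects over $T$, with fibre sequences in place of cofibre sequences. We define presheaves on $\cA$ by
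$$BG(T)=|S_\bullet(T)|,\qquad G(T)=\Omega BG(T).$$
Each $BG(T)$ is pointed and connected.

Call a presheaf on $\Fl_*$ \emph{locally constant} if it inverts the morphisms lying over equivalences in $\cA$. The fibre of the cartesian fibration $\Fl_*\rightarrow\cA$ over $T$ is the category of simplices of $S_\bullet(T)$, whose groupoid completion is $BG(T)$. By fibrewise localisation \cite[Proposition 2.1.4]{Hinich}, locally constant presheaves are the same as presheaves on the category of elements of $BG$. In particular, a locally constant presheaf of quasicategories is an $\cA$-category with an action of $G$, and its limit is the quasicategory of homotopy fixed points.

We shall need to compute right Kan extensions along $u$. For a flag $\sigma$, let $s(\sigma)$ be the pointed flag over $A_0$ with terms $A_0\times_{A_n}A_i$ and the diagonal basepoint. It comes with a map $us(\sigma)\rightarrow\sigma$. Its first edge is $T_g$, where $g$ is the map $A_0\rightarrow A_1$.

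\begin{prop}
\label{kan}
Let $\cV$ be a presheaf of spaces or quasicategories on $\Fl_*$. Then $u_*\cV(A)\simeq\cV([0],A)$, and for a flag $\sigma$ of positive length,
$$u_*\cV(\sigma)\simeq\cV(s(\sigma))\times_{\cV(d_0s(\sigma))}u_*\cV(d_0\sigma).$$
\end{prop}
\begin{proof}
Extend $\cV$ by limits to all presheaves on $\Fl_*$, so that $u_*\cV(\sigma)=\cV(u^*\sigma)$. Regard these presheaves as presheaves on $\Delta\times\cA$ lying over $S_\bullet$. A pointed flag over $T$ with a map to $\sigma$ is determined by $\phi$ and the image of the basepoint, so
$$(u^*\sigma)([m],T)=\coprod_{\phi:[m]\rightarrow[n]}\Map(T,A_{\phi(0)}).$$
For $n=0$ this is represented by $([0],A_0)$. For $n>0$ it suffices to show that
$$\xymatrix{d_0s(\sigma)\ar[r]\ar[d]&u^*d_0\sigma\ar[d]\\s(\sigma)\ar[r]&u^*\sigma}$$
is a pushout. We can check this over each $\phi$ separately. If $\phi(0)=0$, the top row is empty and the bottom map is the identity of $\Map(T,A_0)$. If $\phi(0)>0$, both vertical maps are equivalences.
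\end{proof}

\subsection{Framed spans}
\label{framed}

Let $W\rightarrow BG$ be a map in $\PSh(\cA)$, and let $\cV_W$ be the corresponding locally constant presheaf of spaces on $\Fl_*$. Write $H$ for the fibre of $W$ over the basepoint, so that $H(T)=\cV_W([0],T)$. Put
$$P_W=u_*\cV_W,\qquad\Span^W(\cQ)=\Span(P_W).$$

By Proposition \ref{kan}, restriction to the last vertex is an equivalence $P_W(\sigma)\simeq H(A_n)$. It follows that the counit
\begin{equation}
\label{counit}
u^*P_W\longrightarrow\cV_W
\end{equation}
is an equivalence: this holds in length zero, and both sides invert the inclusion of the last vertex.

For $g:A\rightarrow B$ in $\cQ$, restriction to the first vertex gives a map
$$g^\sharp:H(B)\simeq P_W(g)\longrightarrow H(A).$$
By Proposition \ref{kan}, this is $g^*$ followed by transport along the edge $T_g$ of $BG(A)$. That transport is an equivalence. In particular,
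\begin{equation}
\label{section}
\text{if $r\circ g=\id$, then $g^\sharp r^*$ is an equivalence.}
\end{equation}

The cores of $M(P_W,T)$ form a right fibration over the nerve of $\cQ_{/T}$, and Theorem \ref{span-squares} applies. So an object of $\Span^W(\cQ)(T)$ is a pair $(U,\xi)$ with $U\in\cQ_{/T}$ and $\xi\in H(U)$. A morphism $(U,\xi)\rightarrow(V,\zeta)$ is a span $U\stackrel{f}{\leftarrow}Z\stackrel{g}{\rightarrow}V$ over $T$ with a path $f^*\xi\simeq g^\sharp\zeta$ in $H(Z)$. Such a morphism is an equivalence when $f$ and $g$ are. Hence the forgetful functor to $\Span(\cQ)$ is conservative.

\begin{defn}
The $\cA$-category $\FrSpan(\cQ)$ of \emph{framed spans} is $\Span^W(\cQ)$, where $W$ is the fibre of $BG\rightarrow L(BG)$. Its \emph{generator} is the global section $T\mapsto(T,0)$.
\end{defn}

For this $W$ we have $H=LG$, and we orient loops so that $g^\sharp\zeta=g^*\zeta+T_g$. At the other extreme, $W=BG$ gives $\Span(\cQ)$.

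\begin{prop}
\label{span-semiadditive}
For any $W$, the $\cA$-category $\Span^W(\cQ)$ is $\cQ$-semiadditive. The forgetful functor to $\Span(\cQ)$ is continuous, and so is the functor $\Span(A)\rightarrow\Span^W(\cQ)$ induced by any point of $P_W(A)$.
\end{prop}
\begin{proof}
Let $q:T'\rightarrow T$ lie in $\cQ$. For $U\in\cQ_{/T'}$, write $\delta_U:U\rightarrow T'\times_TU$ for the graph and $r_U$ for the projection back to $U$.

We start with undecorated spans. For $V\in\cQ_{/T}$, spans between $U$ and $V$ over $T$ are the same as spans between $U$ and $T'\times_TV$ over $T'$. So $q_!$ and $q_*$ both exist, and both are given by composing with $q$. The unit of $q_!\dashv q^*$ is $\delta_U$ read forwards, and the counit of $q^*\dashv q_*$ is $\delta_U$ read backwards.

In the notation of \eqref{square}, the base change maps are the canonical equivalences $A'\times_AU\simeq B'\times_BU$. For $U$ over $A'$, the exchange map is adjoint to the forward map $U\rightarrow A'\times_AU\simeq B'\times_BU$. This is the unit of $b_!\dashv b^*$, so the exchange map is the identity of $U$. Thus $\Span(\cQ)$ is $\cQ$-semiadditive.

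Now we add decorations. Put $q_*(U,\xi)=(U,\xi)$, with counit the backward map $\delta_U$. Put $q_!(U,\xi)=(U,\xi')$, where $\delta_U^\sharp r_U^*\xi'\simeq\xi$, with unit the forward map $\delta_U$. Such a $\xi'$ exists by \eqref{section}.

We must check that these induce equivalences of mapping spaces. They do so on underlying spans. Over a span with apex $Z$, the two maps on spaces of paths in $H(Z)$ are induced by $\delta_Z^*r_Z^*$ and $\delta_Z^\sharp r_Z^*$ respectively. The first is the identity, and the second is an equivalence by \eqref{section}.

So both adjoints exist, and the forgetful functor commutes with them. As it is conservative, the base change and exchange maps are equivalences. Lastly, the counits in $\Span(A)$ are also the backward maps $\delta_U$, which gives the final assertion.
\end{proof}

\section{A comparison of monoids and fixed points}

The aim of this section is the following theorem.

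\begin{thm}
\label{parametrised}
Let $\bD$ be a local $\cQ$-semiadditive $\cA$-category.
\begin{enumerate}[(a)]
\item Evaluation at the generator is an equivalence
$$\Fun^\cQ(\FrSpan(\cQ),\bD)\longrightarrow\Gamma(\bD).$$
\item There is an action of $G$ on $\bD$, with $E$ acting by $\Theta_E$, and an equivalence over $\Gamma(\bD)$
$$\Fun^\cQ(\Span(\cQ),\bD)\simeq\bD^{hG}.$$
\item If $LG$ is contractible, then $\FrSpan(\cQ)\simeq\Span(\cQ)$. So in this case evaluation is an equivalence $\Fun^\cQ(\Span(\cQ),\bD)\rightarrow\Gamma(\bD)$.
\end{enumerate}
\end{thm}

We fix $\bD$ throughout. We first express functors out of spans as sections of a presheaf $\cX$ on flags. We then construct a presheaf $\cY$ on pointed flags and prove that $\cX\simeq u_*\cY$. The use of pointed objects is suggested by Lurie's treatment of cocartesian monoidal structures \cite[Section 2.4.3]{HA}.

For a presheaf of spaces $P$ and a presheaf of quasicategories $\cV$ on the same base, we write $\Nat(P,\cV)$ for the limit of $\cV$ over the elements of $P$.

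\subsection{Monoids as sections over flags}

Call a functor $\Span(P)\rightarrow\bD$ \emph{admissible} if its restriction to $\Span(A)$ is continuous for every $A\in\cA$ and every point of $P(A)$. Let $\cX(\sigma)$ be the quasicategory of admissible functors $\Span(\sigma)\rightarrow\bD$. This is a presheaf on $\Fl$.

\begin{prop}
\label{descent}
For any $W\rightarrow BG$ we have $\Fun^\cQ(\Span^W(\cQ),\bD)\simeq\Nat(P_W,\cX)$.
\end{prop}
\begin{proof}
The construction $\Span(P)$ preserves colimits in $P$, and any point of a colimit of presheaves comes from one of its terms. So the quasicategory of admissible functors takes colimits in $P$ to limits, and therefore equals $\Nat(P,\cX)$.

The functors $\Span(A)\rightarrow\Span^W(\cQ)$ are continuous by Proposition \ref{span-semiadditive}. They are jointly essentially surjective, since $(U,\xi)$ comes from $\Span(U)$. Hence a functor out of $\Span^W(\cQ)$ is admissible exactly when it is continuous.
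\end{proof}

\begin{prop}
\label{describe-X}
Let $\sigma$ be a flag with maps $g_i:A_{i-1}\rightarrow A_i$. Then $\cX(\sigma)$ is the quasicategory of objects $X_i\in\bD(A_i)$ with maps $g_{i*}X_{i-1}\rightarrow X_i$. In particular, $\cX$ satisfies the Segal condition. Simplicial operators act by composing these maps, and cartesian transformations act by base change.
\end{prop}
\begin{proof}
A cartesian fibration over $[n]$ is the iterated mapping cylinder of its transport functors \cite[Section 3.2.2]{HTT}. So by Proposition \ref{representable}, an admissible functor consists of continuous functors $F_i:\Span(A_i)\rightarrow\bD$ and transformations $F_{i-1}\circ t_i\rightarrow F_i$, where $t_i$ is pullback along $g_i$.

The functor $t_i$ is continuous. It sends the generator of $\Span(A_i)$ to $(A_i\leftarrow A_{i-1}=A_{i-1})$, which is $g_{i*}$ of the generator of $\Span(A_{i-1})$. Now \eqref{free-completion} gives the description. The last sentence follows because cartesian edges compose, and continuous functors respect the base change equivalences.
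\end{proof}

\begin{prop}
\label{left-adjoint}
Let $\iota:\sigma'\rightarrow\sigma$ be a morphism of flags over $\id_{[n]}$ whose components lie in $\cQ$. Then $\iota^*:\cX(\sigma)\rightarrow\cX(\sigma')$ has a left adjoint $\iota_!$. It sends $(X'_i)$ to $(\iota_{i!}X'_i)$, with structure maps
$$g_{i*}\iota_{i-1,!}X'_{i-1}\simeq\iota_{i!}g'_{i*}X'_{i-1}\longrightarrow\iota_{i!}X'_i.$$
\end{prop}
\begin{proof}
The displayed equivalence is inverse to the exchange map. The space of maps from this object to $(X_i)$ is the iterated fibre product of the spaces $\Map(\iota_{i!}X'_i,X_i)$ over the spaces $\Map(\iota_{i!}g'_{i*}X'_{i-1},X_i)$. By adjunction and the definition of the exchange map, this is the fibre product which computes maps from $(X'_i)$ to $\iota^*(X_i)$.
\end{proof}

\subsection{Sections over pointed flags}

Let $s$ be a pointed flag of length $n$ over $T$. Write $s_j$ for its restriction to $\{0,\ldots,j\}$, so that $us_j$ is the flag $E_{0j}\rightarrow\cdots\rightarrow E_{jj}$. We shall consider compatible objects on all these flags at once.

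Let $\mathbf{X}\rightarrow\Fl$ be the cartesian fibration classified by $\cX$. Define $\cZ(s)$ to consist of those lifts of $(\Fl_*)_{/s}\rightarrow\Fl$ to $\mathbf{X}$ which send every morphism preserving the last vertex to a cartesian edge. Restriction makes $\cZ$ a presheaf on $\Fl_*$. The lifts sending all morphisms to cartesian edges form a full subpresheaf equivalent to $u^*\cX$.

There is a more concrete description. We have $(\Fl_*)_{/s}\simeq\Delta_{/[n]}\times\cA_{/T}$, and the chain $s_0\rightarrow\cdots\rightarrow s_n$ is a reflective subcategory of this. The reflection of an object over $\phi:[m]\rightarrow[n]$ is $s_{\phi(m)}$, and the unit preserves the last vertex. So $\cZ(s)$ consists exactly of the relative right Kan extensions from this chain. By \cite[Proposition 4.3.2.15]{HTT}, it is the quasicategory of lifts
$$z_0\longrightarrow\cdots\longrightarrow z_n,\qquad z_j\in\cX(us_j).$$

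Write $X_{ij}\in\bD(E_{ij})$ for the entries of $z_j$, and $X_i=X_{ii}\in\bD(T)$. For $i\leq j\leq k$, we have a map from $X_{ij}$ to the restriction of $X_{ik}$ along $\iota:E_{ij}\rightarrow E_{ik}$. Restriction along $(\phi,T'\rightarrow T)$ replaces the entries by the base changes of the $X_{\phi(i)\phi(j)}$.

\begin{defn}
Let $\cY(s)\subset\cZ(s)$ be the full subcategory on which all the adjoint maps $\iota_!X_{ij}\rightarrow X_{ik}$ are equivalences.
\end{defn}

This is a subpresheaf, since $\cQ$-colimits satisfy base change. In an object of $\cY(s)$ we have $X_{ij}\simeq e_!X_i$. So the structure of $z_j$ gives maps
$$\beta_{ij}:\Theta_{E_{ij}}X_i\longrightarrow X_j.$$
Call a morphism of $\cZ(s)$ a \emph{diagonal equivalence} if it is an equivalence on each $X_i$.

\begin{prop}
\label{describe-Y}
\begin{enumerate}[(a)]
\item $\cY(s)$ is the quasicategory of objects $X_0,\ldots,X_n\in\bD(T)$ with maps $\beta_{i-1,i}$. In particular, $\cY$ satisfies the Segal condition.
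\item Under Proposition \ref{dualising}(a), we have $\beta_{ik}\simeq\beta_{jk}\circ\Theta_{E_{jk}}(\beta_{ij})$.
\item The inclusion $\cY(s)\subset\cZ(s)$ has a right adjoint, whose counits are diagonal equivalences. These adjoints form a map of presheaves $\cZ\rightarrow\cY$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$. For $n=0$ both quasicategories are $\bD(T)$. For $n>0$, let
$$\tau=(E_{0n}\rightarrow\cdots\rightarrow E_{n-1,n}),$$
and write $\iota:us_{n-1}\rightarrow\tau$ and $p:E_{n-1,n}\rightarrow T$ for the evident maps. By Propositions \ref{describe-X} and \ref{left-adjoint}, an object $z\in\cZ(s)$ consists of:
\begin{itemize}
\item an object $z'\in\cZ(s_{n-1})$;
\item an object $w\in\cX(\tau)$ and a map $\alpha:\iota_!z'_{n-1}\rightarrow w$;
\item an object $X_n\in\bD(T)$ and a map $p_*w_{n-1}\rightarrow X_n$, where $w_{n-1}$ is the last entry of $w$.
\end{itemize}
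Since $\iota_!$ is computed entrywise, $z$ lies in $\cY(s)$ exactly when $z'\in\cY(s_{n-1})$ and $\alpha$ is an equivalence. In that case the second item is redundant, and the map in the third is $\beta_{n-1,n}$. This proves (a).

For (b) we may take $(i,j,k)=(0,1,2)$. Write $q:E_{02}\rightarrow E_{12}$. Then $\beta_{02}$ is the composite $p_*q_*X_{02}\rightarrow p_*X_{12}\rightarrow X_2$. By Proposition \ref{left-adjoint}, exchange identifies $q_*X_{02}\rightarrow X_{12}$ with $e_!(\beta_{01})$, as required.

For (c), the description above shows that for $y\in\cY(s)$ and $z\in\cZ(s)$,
$$\Map(y,z)\simeq\Map(y',z')\times_{\Map(\Theta X_{n-1}(y),\,X_n(z))}\Map(X_n(y),X_n(z)),$$
where $\Theta=\Theta_{E_{n-1,n}}$. By induction, $\Map(y,-)$ inverts diagonal equivalences.

Moreover, every $z$ receives a diagonal equivalence from an object of $\cY(s)$. To see this, choose one $y'\rightarrow z'$ by induction. Extend $y'$ by the object $\iota_!y'_{n-1}$ of $\cX(\tau)$, the object $X_n(z)$, and the composite
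$$p_*e_!X_{n-1}(y')\longrightarrow p_*w_{n-1}\longrightarrow X_n(z).$$

These two facts show that the right adjoint exists. They also show that its counits are precisely the diagonal equivalences with source in $\cY(s)$. Restriction along any morphism of $\Fl_*$ preserves such maps, so it commutes with the right adjoints. They therefore form a map of presheaves, by \cite[Corollary 4.7.4.18]{HA}.
\end{proof}

Composing with the inclusion of $u^*\cX$, we obtain a map $\rho:u^*\cX\rightarrow\cY$. It is the identity in length zero. On a retractive object $E$, the proof shows that it is given by
\begin{equation}
\label{rho}
(p_*X\rightarrow Y)\longmapsto(p_*e_!e^*X\rightarrow p_*X\rightarrow Y).
\end{equation}

\begin{prop}
\label{key}
The map $\cX\rightarrow u_*\cY$ adjoint to $\rho$ is an equivalence.
\end{prop}
\begin{proof}
We first check that $u_*\cY$ satisfies the Segal condition. Let $\sigma$ be a flag whose first map is $g:A_0\rightarrow A_1$. Proposition \ref{kan} and the Segal condition for $\cY$ give
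$$u_*\cY(\sigma)\simeq\cY(T_g)\times_{\bD(A_0)}u_*\cY(d_0\sigma),\qquad u_*\cY(g)\simeq\cY(T_g)\times_{\bD(A_0)}\bD(A_1).$$
Hence $u_*\cY(\sigma)\simeq u_*\cY(g)\times_{\bD(A_1)}u_*\cY(d_0\sigma)$, as required.

So it suffices to treat flags of length zero and one. In length zero the map is the identity of $\bD(A)$. For $g:A\rightarrow B$, the second formula identifies $u_*\cY(g)$ with the quasicategory of triples $(X,Y,\Theta_{T_g}X\rightarrow g^*Y)$.

Our map restricts an object $(X,Y,g_*X\rightarrow Y)$ to the flag $\pr_2:A\times_BA\rightarrow A$, and then applies \eqref{rho}. The result is $(X,Y)$ together with the composite
$$\Theta_{T_g}X\stackrel{\nu_g}{\longrightarrow}g^*g_*X\longrightarrow g^*Y.$$
After the adjunction $g_!\dashv g^*$, this is precomposition with $g_!\Theta_{T_g}X\rightarrow g_*X$, which is an equivalence by Proposition \ref{dualising}(c).
\end{proof}

\subsection{The proof of the comparison theorem}

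Let $\cY^\circ(s)\subset\cY(s)$ be the full subcategory on which all the $\beta_{ij}$ are equivalences. This is a subpresheaf, as the functors $\Theta_E$ commute with base change. They are also invertible, so by Proposition \ref{describe-Y}, evaluation at any vertex is an equivalence $\cY^\circ(s)\rightarrow\bD(T)$.

Thus $\cY^\circ$ is locally constant. It defines an action of $G$ on $\bD$, in which the edge $E$ acts by $\Theta_E$. For $W\rightarrow BG$, we write $\cY^\circ(W)$ for its limit over the elements of $W$. In particular, $\cY^\circ(*)=\Gamma(\bD)$ and $\cY^\circ(BG)=\bD^{hG}$.

\begin{prop}
\label{invertible}
For any $W\rightarrow BG$, the inclusion $\cY^\circ(W)=\Nat(\cV_W,\cY^\circ)\rightarrow\Nat(\cV_W,\cY)$ is an equivalence.
\end{prop}
\begin{proof}
An object of the target gives a map $\beta$ for every retractive object $E$ and every point of $\cV_W(E)$. We must show that all these maps are equivalences.

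Consider the pointed flag $T\rightarrow E\rightarrow T$ of length two. It has $E_{01}=\Omega E$, $E_{02}=T$ and $E_{12}=E$. Since $\cV_W$ is locally constant, the given point extends over this flag, and its restriction to the degenerate edge $E_{02}$ is degenerate. So $\beta_{02}\simeq\beta_{12}\circ\Theta_E(\beta_{01})$ is an equivalence.

This shows that every $\beta$ has a section. It also shows that $\beta_{01}$ has a retraction, because $\Theta_E$ is an equivalence. Hence $\beta_{01}$ is an equivalence, and so is $\beta_{12}$.
\end{proof}

\begin{prop}
\label{local}
The functor $W\mapsto\cY^\circ(W)$ inverts $L$-equivalences over $BG$.
\end{prop}
\begin{proof}
Let $W'\rightarrow W$ be an $L$-equivalence. Colimits of presheaves are universal and $L$ is left exact, so we may assume that $W$ is represented by some $T$. As $BG(T)$ is connected, the map $W\rightarrow BG$ then factors through the basepoint. Over the basepoint $\cY^\circ$ is $\bD$, which is local.
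\end{proof}

\begin{proof}[Proof of Theorem \ref{parametrised}]
For any $W\rightarrow BG$ we have equivalences
\begin{align*}
\Fun^\cQ(\Span^W(\cQ),\bD)
&\simeq\Nat(P_W,\cX)&&\text{(Proposition \ref{descent})}\\
&\simeq\Nat(u^*P_W,\cY)&&\text{(Proposition \ref{key})}\\
&\simeq\Nat(\cV_W,\cY)&&\text{(by \eqref{counit})}\\
&\simeq\cY^\circ(W)&&\text{(Proposition \ref{invertible}).}
\end{align*}
Suppose that $W$ has a point over the basepoint of $BG$. Since $\rho$ is the identity in length zero, evaluation at the corresponding generator becomes restriction along $*\rightarrow W$.

Taking $W=BG$ gives (b). Now take $W$ to be the fibre of $BG\rightarrow L(BG)$. Then $*\rightarrow W$ is an $L$-equivalence by left exactness, so Proposition \ref{local} gives (a). If $LG$ is contractible, then $P_W$ is terminal, which gives (c).
\end{proof}

\section{Spans of spaces}

In this section we specialise to arity classes, decide in several cases whether $G$ is contractible, and draw some consequences for monoids.

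\subsection{The free semiadditive quasicategory}

\begin{proof}[Proof of Theorem \ref{general}]
We work in the setting of Example \ref{unparametrised}. The space called $G$ in the introduction is $G(*)$, and $H(T)=LG(T)=\Map(T,G(*))$. So $\FrSpan(\cK)$, defined as the value of $\FrSpan(\cQ)$ at the point, has the description promised there.

The axioms for an arity class give $\cK_{/T}\simeq\Fun(T,\cK)$, so $\Span(\cQ)$ is local. We claim that $\FrSpan(\cQ)$ is local too. The functor
$$\FrSpan(\cQ)(T)\longrightarrow\Fun(T,\FrSpan(\cK))$$
lies over the corresponding equivalence for undecorated spans. Over an object $U$, it is given by the equivalence $H(U)\simeq\lim_{t\in T}H(U_t)$. Over a span with apex $Z$, it is induced on path spaces by $H(Z)\simeq\lim_{t\in T}H(Z_t)$. This proves the claim.

By Proposition \ref{span-semiadditive}, both $\Span(\cK)$ and $\FrSpan(\cK)$ are therefore $\cK$-semiadditive. Part (a) is now Theorem \ref{parametrised}(a).

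The map to $BG$ from the constant presheaf on $BG(*)$ is an $L$-equivalence. So Proposition \ref{local} identifies $\bD^{hG}$ with $\cC^{hG(*)}$, and (b) follows from Theorem \ref{parametrised}(b).

The forgetful functor $\FrSpan(\cK)\rightarrow\Span(\cK)$ is continuous and preserves the generator. By (a) and the Yoneda lemma, $\Span(\cK)$ is free if and only if this functor is an equivalence. Its fibre over the point is $G(*)$, and it is an equivalence when this space is contractible. This proves (c).
\end{proof}

\subsection{Some $K$-theory calculations}

Let $\mathcal{R}$ be a pointed quasicategory with finite limits. Write $K(\mathcal{R})$ for the $K$-theory space of its opposite, so that $G(T)$ is $K$ of the retractive objects over $T$. We use three standard facts \cite{Waldhausen, BarwickK}. The group $\pi_0K(\mathcal{R})$ is generated by the objects, with a relation for each fibre sequence. The functor $K$ preserves filtered colimits. Lastly, a fibre sequence $F'\rightarrow F\rightarrow F''$ of left exact functors gives a homotopy $K(F)\simeq K(F')+K(F'')$.

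\begin{prop}
\label{vanishing}
The space $K(\mathcal{R})$ is contractible in each of the following cases:
\begin{enumerate}[(a)]
\item every object is sent to zero by some power of $\Omega$;
\item there is a left exact endofunctor $F$ with $F\simeq\id\times F$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (a), which is also observed in \cite{DK, Fisher}, $\mathcal{R}$ is the union of the left exact subcategories on which $\Omega^n$ vanishes. Additivity gives $K(\Omega)\simeq-\id$, so each of these has contractible $K$-theory.

In case (b), additivity gives $K(F)\simeq\id+K(F)$. So the identity is zero on every homotopy group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all-spaces}]
For $\kappa$ uncountable and regular, a space is $\kappa$-small exactly when its set of components and its homotopy groups are. The long exact sequence shows that these spaces form an arity class.

For a pointed space $A$ in $\cK$, put $F(A)=\colim_nA^n$, using the basepoint to include $A^n$ in $A^{n+1}$. This again lies in $\cK$. The functor $F$ is left exact, because filtered colimits of spaces commute with finite limits. Clearly $F\simeq\id\times F$. So $G$ is contractible, and Theorem \ref{general}(c) applies.
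\end{proof}

The same calculations work over any base.

\begin{cor}
Suppose either that every map in $\cQ$ is truncated, or that each $\cQ_{/T}$ has countable products. Then $\Fun^\cQ(\Span(\cQ),\bD)\simeq\Gamma(\bD)$ for every $\cQ$-semiadditive $\bD$.
\end{cor}
\begin{proof}
Each $G(T)$ is contractible: use Proposition \ref{vanishing}(a) in the first case, and (b) with $F(E)=\prod_{\mathbb{N}}E$ in the second. Apply Theorem \ref{parametrised}(c) with $L=\id$.
\end{proof}

The first case is the theorem of \cite{CLL} for an inductible subcategory. The second includes the class of all maps in any $\infty$-topos.

We now show that framings cannot always be dropped.

\begin{prop}
\label{bounded}
Let $\cK$ consist of the spaces $A$ with finitely many components for which $\sup_{i,a}|\pi_i(A,a)|$ is finite. Then $\cK$ is an arity class, and $\Span(\cK)$ is not free on the point.
\end{prop}
\begin{proof}
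The long exact sequence shows that $\cK$ is an arity class. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$, and for a pointed object $A$ put
$$\chi(A)=\lim_{N\rightarrow\omega}\frac{1}{N}\sum_{i=2}^N(-1)^i\log|\pi_iA|.$$
The limit exists, since the sequence is bounded.

Given a fibre sequence $F\rightarrow E\rightarrow B$, let $k_i$ be the order of the image of $\pi_iB\rightarrow\pi_{i-1}F$. For $i\geq2$, exactness gives
$$\log|\pi_iF|-\log|\pi_iE|+\log|\pi_iB|=\log k_i+\log k_{i+1}.$$
The alternating sums of the right-hand side telescope, and so are bounded. Hence $\chi(E)=\chi(F)+\chi(B)$, and $\chi$ defines a homomorphism $\pi_0G\rightarrow\mathbb{R}$.

Its value on $\prod_{i\geq1}K(\mathbb{Z}/2,2i)$ is $\frac12\log2$. So $G$ is not contractible, and we conclude by Theorem \ref{general}(c).
\end{proof}

\subsection{Monoids and modules}

Finally, we return to the form in which Cranch stated his theorem. The deductions follow the pattern of the truncated case \cite{Harpaz, CLL}, with dualising functors in place of norm maps.

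\begin{prop}
\label{functors}
If $\cE$ is $\cK$-semiadditive and $\cC$ has $\cK$-indexed limits, then $\Fun^\cK(\cE,\cC)$ is $\cK$-semiadditive.
\end{prop}
\begin{proof}
The required limits exist and are computed pointwise. For $A\in\cK$, there is an equivalence
$$\Fun(A,\Fun^\cK(\cE,\cC))\simeq\Fun^\cK(\cE^A,\cC),$$
sending $(F_a)$ to the functor $X\mapsto\lim_aF_a(X_a)$. Its inverse sends $F$ to $(F\circ a_*)_{a\in A}$. Indeed, $X\simeq\lim_aa_*X_a$, while $\lim_bF_b((a_*Y)_b)\simeq F_a(Y)$ because the space of paths starting at $a$ is contractible.

Under this equivalence, the constant diagram functor is precomposition with $g_*$, where $g:A\rightarrow*$. By Proposition \ref{dualising}, $g_*\simeq g_!\Theta_{T_g}$ has a right adjoint $R=\Theta_{T_g}^{-1}g^*$, which preserves limits. So precomposition with $R$ is left adjoint to the constant diagram functor. Thus $A$-indexed colimits exist, and they preserve pointwise limits.
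\end{proof}

\begin{cor}
\label{monoids}
Suppose that $G$ is contractible, as it is for the classes of Theorem \ref{all-spaces}. Let $\cC$ have $\cK$-indexed limits.
\begin{enumerate}[(a)]
\item $\Mon_\cK(\cC)$ is $\cK$-semiadditive, and $\Mon_\cK(\cC)\rightarrow\cC$ is an equivalence if and only if $\cC$ is $\cK$-semiadditive.
\item For every $\cK$-semiadditive $\cE$, the functor $\Fun^\cK(\cE,\Mon_\cK(\cC))\rightarrow\Fun^\cK(\cE,\cC)$ is an equivalence.
\item $\Span(\cK)$ is an idempotent algebra among quasicategories with $\cK$-indexed limits, and its modules are the $\cK$-semiadditive quasicategories. The same holds with colimits in place of limits.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) combines Proposition \ref{functors} with Theorem \ref{general}(c). In (b), the source is $\Mon_\cK(\Fun^\cK(\cE,\cC))$, so the claim follows from (a) and Proposition \ref{functors}.

For (c) we use the tensor product dual to that of \cite[Section 4.8.1]{HA}, whose internal hom is $\Fun^\cK$. By (a), evaluation is an equivalence
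$$\Fun^\cK(\Span(\cK)\otimes\Span(\cK),\cC)\simeq\Mon_\cK(\Mon_\cK(\cC))\longrightarrow\Mon_\cK(\cC)$$
for all $\cC$. So $\Span(\cK)$ is an idempotent algebra \cite[Section 4.8.2]{HA}. The modules over such an algebra are the objects $\cC$ for which $\Fun^\cK(\Span(\cK),\cC)\rightarrow\cC$ is an equivalence, and (a) identifies these. The last assertion follows by passing to opposites.
\end{proof}

When $\cK$ consists of the finite sets, $E_\infty$-monoids in $\cC$ are semiadditive and have the universal property in (b), by \cite[Section 2]{GGN}. So the restriction functor from $\Mon_\cK(\cC)$ to $E_\infty$-monoids is an equivalence, which is \cite[Theorem 5.4]{Cranch}.

At the other end of the range, let $\cK$ consist of all small spaces, and let $\cC$ be the quasicategory of presentable quasicategories and left adjoints. Then (a) says that each presentable quasicategory has exactly one coherent system of sums indexed by spaces.

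\end{document}
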